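\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bL}{{\mathbb L}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ox}{\overline{x}}
\newcommand{\obQ}{\overline{\mathbb{Q}}}
\newcommand{\Kinf}{K_{\infty}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Dlog}{D_{\mathrm{dR},\log}}
\newcommand{\Ddif}{D_{\mathrm{dif}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR},\log}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
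\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Petrov's theorem]{Central de Rham endomorphisms commute with monodromy:\\ a short proof of Petrov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrov's theorem that a $\obQ_p$-local system on a smooth variety over a $p$-adic field $K$, all of whose geometric endomorphisms are scalars, is de Rham up to a character of $G_K$. It rests on one observation, valid for every local system: if $V$ is the stalk at a rational point, then the center of the algebra $\DdR(\End V)$ commutes with the geometric monodromy. As a result, we apply Sen theory only to Galois representations, and we need neither Higgs bundles nor a decompleted Riemann-Hilbert correspondence. The version of the theorem for arbitrary geometric monodromy follows from the same argument.
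\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $0$, complete for a discrete valuation, whose residue field is perfect of characteristic $p>0$, and fix a smooth algebraic variety $X$ over $K$. A $p$-adic local system on $X$ need not be de Rham, if only because it can be twisted by an arbitrary character of the Galois group $G_K$. Confirming a conjecture of Litt, Petrov \cite{petrov} proved that nothing else can go wrong in the geometrically irreducible case. The purpose of this note is to give a short proof of his result.

\begin{Th}[Petrov; Corollary \ref{main algebraic}]\label{main}
Let $\bL$ be a $\obQ_p$-local system on $X$ with $\End_{X_{\oK}}(\bL)=\obQ_p$. Then $\bL\otimes\chi$ is de Rham for some continuous character $\chi:G_K\to\obQ_p^{\times}$.
\end{Th}

Like the original, our proof also covers local systems with a lattice on the complement of a normal crossings divisor in a smooth proper rigid-analytic variety $\oX$ (Theorem \ref{main rigid}).

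Our point of comparison is the proof in \cite{petrov}, the only one in this generality that we know of; for introductions to the subject see \cite{notes}, \cite{survey}. It has four stages, which occupy Sections 2--5 of that paper. First, the endomorphisms of $\bL$ are compared with those of its logarithmic Higgs bundle, by means of a finite cover with unipotent local monodromy and an equivariant resolution of singularities. Second, Shimizu's decompletion \cite{shimizu} is globalized, which gives Sen operators on bundles over $\oX_{\Kinf}$ and $\oX_{\Kinf((t))}$, where $\Kinf=K(\mu_{p^\infty})$. Third, the relation between the Sen operator and the Higgs field shows that a twist of $\bL$ is Hodge-Tate. Fourth, an auxiliary filtered connection is constructed in order to pass from Hodge-Tate to de Rham. Of all this we retain only the construction of the twisting character. The rest is replaced by the following statement.

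\begin{Th}[Theorem \ref{center}]\label{center intro}
Suppose that $X$ is geometrically connected, and let $V$ be the stalk at $x\in X(K)$ of an arbitrary $\bQ_p$-local system $\bL$. Then the center of the algebra
$$A=\DdR(\End V)\subset \End(V)\otimes_{\bQ_p}\BdR$$
commutes with the action of the geometric fundamental group on $V$.
\end{Th}

Here is the argument when $X$ is proper. By a theorem of Liu and Zhu \cite{lz}, the functor $\DdR$ takes every local system, de Rham or not, to a vector bundle with connection, and it commutes with passing to fibers. Write $V_X$ for the pullback to $X$ of the Galois representation $V$. The bundle $\cP=\DdR(\cHom(V_X,\bL))$ has a left action of $\cA=\DdR(\cEnd\,\bL)$ and a right action of the constant algebra $A$. The horizontal map
$$\cA\to\cEnd_A(\cP)$$
is an isomorphism, because its fiber at $x$ is the isomorphism $A\to \End_A(A)$. A central element of $A$ acts $A$-linearly on $\cP$, so it extends to a global horizontal section of $\cA$. By the comparison theorem in degree $0$, such a section is invariant under monodromy.

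To get from here to Theorem \ref{main} we only need to look at Galois representations. Fontaine \cite{fontaine} attaches to $V$ a regular connection over $\Kinf((t))$. After enlarging $K$, it has a normal form $t\frac{d}{dt}+\Theta$ with a constant matrix $\Theta$, and $A\otimes_K\Kinf$ is the centralizer of $\Theta$. A matrix is central in its own centralizer, so $\Theta$ commutes with the geometric monodromy. If the geometric endomorphisms of $\bL$ are scalars, then $\Theta$ is a scalar and $\End V$ is de Rham. It remains to choose the twist.

The same reasoning shows, with no assumption on $\bL$, that the double centralizer of the geometric monodromy is a de Rham subrepresentation of $\End V$ (Proposition \ref{bicommutant}). This recovers the generalization of Theorem \ref{main} due to Beilinson and Petrov \cite[Theorem 3]{petrov}.

\begin{Th}[Corollary \ref{reducible}]\label{reducible intro}
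Over $X_{\oK}$, every $\obQ_p$-local system on $X$ embeds into the restriction of a de Rham local system on $X$.
\end{Th}

What we quote from relative $p$-adic Hodge theory is listed in Theorem \ref{input}. These are general properties of $\DdR$, taken from the papers \cite{lz} and \cite{dllz} on which \cite{petrov} is also based. Their proofs do involve decompletion, but we use only the statements, and we never use the Hodge filtration.

Several ideas below are not ours. The plan of turning a failure of the de Rham property into a non-scalar endomorphism, and excluding it by a comparison theorem in degree $0$, is Petrov's. The dual of $\cHom(V_X,\bL)$, with the identity element of its stalk, is used in \cite[Section 8]{petrov} to treat reducible local systems. The matrix $\Theta$ is a form of Fontaine's classification of $\BdR$-representations \cite{fontaine}. That classification is not available in families, as Gao and Wang point out in \cite[Remark 1.4]{gw}, where another criterion of de Rhamness is obtained from relative Sen theory. Our contribution is Theorem \ref{center intro}, which makes a relative version unnecessary. Its proof is modeled on the familiar fact that a Morita equivalence identifies centers.

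\section{Preliminaries on the functor $\DdR$}\label{prelim}

We write $C$ for the completion of $\oK$, and $E$ always denotes a finite extension of $\bQ_p$ inside $\obQ_p$. For representations and local systems, $\otimes$, $\End$ and $\cHom$ without a subscript are taken over $\bQ_p$. For a $\bQ_p$-representation $V$ of $G_K$ put $\DdR(V)=(V\otimes\BdR)^{G_K}$. The map $\DdR(V)\otimes_K\BdR\to V\otimes\BdR$ is injective, and $V$ is de Rham if it is bijective. An $E$-representation is de Rham if the underlying $\bQ_p$-representation is. This property passes to subquotients, direct sums, duals and tensor products over $E$, and it is insensitive to finite extensions of $K$ and of $E$.

Unless stated otherwise, from now on $\oX$ is a smooth proper geometrically connected rigid-analytic variety over $K$, $D\subset \oX$ is a normal crossings divisor, and $X=\oX\setminus D$. By an $E$-local system on $X$ we mean a continuous finite-dimensional $E$-representation of the profinite fundamental group $\pi_1(X,\ox)$; in particular it has a lattice. A $\obQ_p$-local system is the extension of scalars of an $E$-local system for some $E$. We put
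$$\Delta=\ker(\pi_1(X,\ox)\to G_K),\qquad\text{so that}\qquad H^0(X_C,\bM)=\bM_{\ox}^{\Delta}$$
for every local system $\bM$.

Liu and Zhu attach to a $\bQ_p$-local system $\bM$ a vector bundle with integrable connection $\DdR(\bM)$ on $X$, and $\bM$ is de Rham if $\rk\DdR(\bM)=\rk\bM$. For other coefficients one again passes to an underlying $\bQ_p$-local system. Local systems on $X$ extend uniquely to local systems on the Kummer \'etale site of $\oX$ \cite[Theorem 4.6.1, Corollary 6.3.4]{dllz-found}, and Diao, Lan, Liu and Zhu define
$$\Dlog(\bM)=\mu_*(\widehat{\bM}\otimes\OB),$$
where $\mu$ is the projection from the pro-Kummer \'etale site of $\oX$ to the analytic site. Since $\OB$ is a sheaf of rings with a connection, a pairing $\bM_1\otimes\bM_2\to\bM_3$ induces a horizontal $\cO_{\oX}$-bilinear pairing of the sheaves $\Dlog(\bM_i)$, compatibly with composition and with pullback.

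\begin{thm}[Liu-Zhu, Diao-Lan-Liu-Zhu]\label{input}
Let $\bM$ be any $\bQ_p$-local system on $X$.

(i) $\Dlog(\bM)$ is a vector bundle on $\oX$ with an integrable logarithmic connection $\nabla$, extending $\DdR(\bM)$. The eigenvalues of its residues along the components of $D$ lie in $\bQ\cap[0,1)$.

(ii) For every classical point $x\in X$, pullback identifies the fiber of $\DdR(\bM)$ at $x$ with $\DdR(\bM_{\ox})$, where $\bM_{\ox}$ is viewed as a representation of $G_{k(x)}$. In particular, if one such stalk is de Rham, then $\bM$ and all of its stalks at classical points are de Rham.

(iii) There is an isomorphism $H^0(\oX,\Dlog(\bM))^{\nabla=0}\simeq\DdR(H^0(X_C,\bM))$, functorial in $\bM$.
\end{thm}

\begin{proof}
For (i) see \cite[Theorems 1.7 and 3.2.7]{dllz}. For (ii) see \cite[Theorem 3.9]{lz}, which we use, as \cite{dllz} does, for any $K$ with perfect residue field. The comparison theorem \cite[Theorems 1.9 and 3.2.3]{dllz} in degree $0$ gives a canonical $G_K$-equivariant isomorphism between $H^0(X_C,\bM)\otimes\BdR$ and the space of horizontal sections of $\widehat{\bM}\otimes\OB$ over $\oX_C$. Taking $G_K$-invariants gives (iii).
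\end{proof}

The information on residues and part (iii) will be used only through the next lemma.

\begin{lm}\label{horizontal}
Let $x\in X(K)$, and let $s$ be a horizontal section of $\Dlog(\bM)$ over $X$ that is meromorphic along $D$. Then $s(x)\in\bM_{\ox}^{\Delta}\otimes\BdR$.
\end{lm}

\begin{proof}
Suppose that $s$ has a pole of order $m\geq 1$ along a component of $D$. Near a general point of this component, with local equation $f$, the section $s'=f^ms$ is regular and does not vanish, and $\nabla s'=ms'\otimes df/f$. So $m$ is an eigenvalue of the residue, contrary to Theorem \ref{input}(i). As $\oX$ is normal, $s$ is therefore regular on $\oX$.

Let $\bM_0\subset\bM$ be the local system with stalk $\bM_{\ox}^{\Delta}$. The inclusion induces an isomorphism on $H^0(X_C,-)$, so by Theorem \ref{input}(iii) the section $s$ comes from $\Dlog(\bM_0)$. Hence $s(x)\in\DdR(\bM_{\ox}^{\Delta})$.
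\end{proof}

\section{Central endomorphisms commute with geometric monodromy}

We keep the setting of Section \ref{prelim}. Recall that in characteristic $0$ a coherent sheaf with a connection on a smooth variety is locally free. Thus the kernel, image and cokernel of a horizontal map of vector bundles on $X$ are vector bundles. Consequently, the formation of the kernel commutes with passing to fibers and, $X$ being connected, the map is an isomorphism as soon as it is one on a single fiber.

\begin{thm}\label{center}
Let $\bL$ be a $\bQ_p$-local system on $X$, let $x\in X(K)$, and put $V=\bL_{\ox}$. Then every element $z$ of the center of $A=\DdR(\End V)$ lies in $\End_{\Delta}(V)\otimes\BdR$.
\end{thm}

\begin{proof}
Let $V_X$ be the pullback of $V$ along $X\to\Spa K$, and put
$$\cA=\Dlog(\cEnd\,\bL),\qquad \cP=\Dlog(\cHom(V_X,\bL)).$$
Elements of $A$ pull back to global horizontal sections of $\Dlog(\cEnd\,V_X)$. So composition of homomorphisms gives a right action of $A$ on $\cP$ by horizontal endomorphisms, as well as a left action of $\cA$ that commutes with it. We obtain a horizontal map of coherent sheaves on $\oX$,
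$$\lambda:\cA\to\cEnd_A(\cP).$$
The target is the sheaf of $\cO_{\oX}$-linear endomorphisms of $\cP$ that commute with $A$. In other words, it is the kernel of the horizontal map $\cEnd_{\cO}(\cP)\to\cEnd_{\cO}(\cP)^{\oplus\dim_K A}$ given by the commutators with a basis of $A$. Its fiber at $x$ is therefore $\End_A(\cP_x)$, where $\cP_x$ is the fiber of $\cP$.

Both $\cEnd\,\bL$ and $\cHom(V_X,\bL)$ restrict at $x$ to the Galois representation $\End V$. By Theorem \ref{input}(ii), $\cA_x=\cP_x=A$, and the two actions become left and right multiplication. Every endomorphism of the right $A$-module $A$ is left multiplication by a unique element. Hence $\lambda$ is an isomorphism at $x$, and so it is an isomorphism over $X$.

Since $z$ is central, its action on $\cP$ is a global horizontal section $r_z$ of $\cEnd_A(\cP)$. Then $s=\lambda^{-1}(r_z|_X)$ is a horizontal section of $\cA$ over $X$ with $s(x)=z$. The cokernel of $\lambda$ is coherent and supported on $D$, so it is locally killed by a power $f^m$ of an equation of $D$. Locally we can thus write $f^mr_z=\lambda(s')$, and $s=f^{-m}s'$ is meromorphic along $D$. Now apply Lemma \ref{horizontal} to $\bM=\cEnd\,\bL$.
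\end{proof}

\section{Two criteria of de Rhamness for Galois representations}

There is no variety in this section. Put $\Kinf=K(\mu_{p^{\infty}})$, and let $t\in\BdR^+$ be the usual period of the cyclotomic character. We recall the theory of Sen \cite{sen} and Fontaine \cite[\S 3]{fontaine}; see \cite[\S 3.2]{fontaine-icm} for a summary. For a $\bQ_p$-representation $V$ of $G_K$ there is a canonical free $\Kinf[[t]]$-submodule $\Ddif^+(V)\subset V\otimes\BdR^+$ with
$$\Ddif^+(V)\otimes_{\Kinf[[t]]}\BdR^+=V\otimes\BdR^+ .$$
It carries an operator $\phi$ satisfying $\phi(fv)=t\frac{df}{dt}v+f\phi(v)$ for $f\in\Kinf[[t]]$. The construction is functorial and respects tensor products and duals. On $\Ddif(V)=\Ddif^+(V)[1/t]$ one has
\begin{equation}\label{kernel}
\Ddif(V)^{\phi=0}=\DdR(V)\otimes_K\Kinf .
\end{equation}
The reduction of $\phi$ modulo $t$ extends to a $C$-linear endomorphism of $V\otimes C$ that commutes with $G_K$, the Sen operator. Its eigenvalues lie in $\oK$ and are called the \emph{weights} of $V$. They do not change when $K$ is replaced by a finite extension, and they are integers if $V$ is de Rham.

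\begin{pr}\label{theta}
Let $V$ be a $\bQ_p$-representation of $G_K$ with weights in $K$, and let $Z$ be the center of $A=\DdR(\End V)$. There is an element $\Theta\in Z\otimes_K\Kinf\subset\End(V)\otimes\BdR$ with the following properties.

(i) A subrepresentation $R\subset\End V$ is de Rham if and only if its elements commute with $\Theta$.

(ii) If the weights of $V$ are integers, then $\Theta$ is nilpotent. If $\Theta=0$, then $V$ is de Rham.
\end{pr}

\begin{proof}
We bring $\phi$ to the classical normal form of a regular connection. Put $n=\dim V$, and fix a set $S\ni 0$ of representatives of $K/\bZ$. In a basis of $\Ddif^+(V)$ we have $\phi=t\frac{d}{dt}+N$ with $N=\sum_{j\geq0}N_jt^j$, and the eigenvalues of $N_0$ are the weights. Make $N_0$ block diagonal according to its eigenvalues, and multiply the basis vectors of one block by $t^{\pm1}$. The new matrix $N$ still has no pole, and it is block triangular modulo $t$, with the eigenvalue of that block shifted by $\pm1$. After finitely many such steps the eigenvalues of $\Theta:=N_0$ are the representatives in $S$ of the weights. Then $j+\ad\Theta$ is invertible on $\Mat_n(\Kinf)$ for every integer $j\neq0$. The recursion
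$$P_0=1,\qquad (j+\ad\Theta)P_j=-\sum_{i=1}^jN_iP_{j-i}$$
defines an invertible matrix $P=\sum P_jt^j$ with $t\frac{dP}{dt}+NP=P\Theta$. So $\Ddif(V)$ has a basis in which $\phi=t\frac{d}{dt}+\Theta$. Together with \eqref{kernel}, this proves (ii).

In this basis $\phi$ acts on $\Ddif(\End V)=\Mat_n(\Kinf((t)))$ by $\sum f_jt^j\mapsto\sum(j+\ad\Theta)(f_j)t^j$. By \eqref{kernel},
$$A\otimes_K\Kinf=\{f\in\Mat_n(\Kinf):f\Theta=\Theta f\}.$$
The matrix $\Theta$ lies in the center of this algebra, which is $Z\otimes_K\Kinf$. Extending scalars, we see that $A\otimes_K\BdR$ is the centralizer of $\Theta$ in $\Mat_n(\BdR)=\End(V)\otimes\BdR$.

For (i) it remains to note that $R$ is de Rham if and only if $R\otimes\BdR\subset A\otimes_K\BdR$. One direction follows from $\DdR(R)\subset A$. Conversely, a $G_K$-stable $\BdR$-subspace of $A\otimes_K\BdR$ is spanned by invariant vectors, because its reduced echelon basis with respect to a $K$-basis of $A$ is unique, hence invariant.
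\end{proof}

The second criterion provides the twist. For $K$ finite over $\bQ_p$, results of this kind are due to Di Matteo \cite{dimatteo} and Patrikis \cite[\S 3.2]{patrikis}. We include a proof for arbitrary $K$. As in \cite{dimatteo} and \cite[Section 4]{petrov}, the character is obtained by extracting a root, after correcting the determinant by a character with prescribed integral weights.

\begin{lm}\label{twist}
Let $W\neq 0$ be an $E$-representation of $G_K$ such that $\End_EW$ is de Rham. Then $W\otimes_E\chi$ is de Rham for some continuous character $\chi:G_K\to\obQ_p^{\times}$.
\end{lm}

\begin{proof}
We may assume that $E/\bQ_p$ is Galois. For a $\bQ_p$-embedding $\tau:\obQ_p\to\oK$, the \emph{$\tau$-weights} of $W$ are the eigenvalues of the Sen operator on the summand $W\otimes_{E,\tau}C$ of $W\otimes C$. An element $g\in G_K$ carries the $\tau$-weights to the $g\tau$-weights. A character $\eta$ with values in a finite extension of $\bQ_p$ has a single $\tau$-weight $w_{\eta}(\tau)$. The functions $w_\eta$ form an additive group $\cW$ with the following two properties.

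(a) \emph{$\cW$ is divisible.} The image of $\eta$ is the product of a finite group and a free $\bZ_p$-module of finite rank consisting of principal units. Kill the first factor, and send each element of a basis of the second to a $d$-th root that is a principal unit. This gives a character $\eta'$ such that $\eta'^d\eta^{-1}$ has finite order, so $dw_{\eta'}=w_\eta$.

(b) \emph{$\cW$ contains every integer-valued function of $\tau$ that depends only on the $G_K$-orbit of $\tau|_E$.} Given $\tau_0$, put $F=E\cap\tau_0^{-1}(K)$. By Galois theory, $\tau|_E$ is in the orbit of $\tau_0|_E$ if and only if $\tau|_F=\tau_0|_F$. Compose a Lubin-Tate character $G_F\to\cO_F^{\times}$ with the map $G_K\to G_F$ induced by $\tau_0$. The result has $\tau$-weight $1$ if $\tau|_F=\tau_0|_F$ and $0$ otherwise \cite[Chapter III, Appendix]{serre}. So $\cW$ contains the indicator function of each of the finitely many orbits.

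Put $d=\dim_EW$. Since $\End_EW$ is de Rham, the $\tau$-weights of $W$ differ from one another by integers. Let $a(\tau)$ be the one from which the others are obtained by adding non-negative integers. The function $w_{\det W}-da$ is of the kind considered in (b). Hence $da\in\cW$, and by (a) there is a character $\chi$ with $w_\chi=-a$.

Enlarge $E$ to contain the values of $\chi$, and replace $W$ by $W\otimes_E\chi$. Now $W$ has integral weights, and $\End_EW$ is still de Rham. Apply Proposition \ref{theta} to the $\bQ_p$-representation underlying $W$. The element $\Theta$ is nilpotent and commutes with $\End_EW$. The centralizer of $\End_EW$ in $\End(W)\otimes\BdR$ is $E\otimes\BdR$, which is a product of fields. So $\Theta=0$, and $W$ is de Rham.
\end{proof}

\section{Local systems with scalar geometric endomorphisms}

We return to the setting of Section \ref{prelim} and combine Theorem \ref{center} with Proposition \ref{theta}.

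\begin{pr}\label{bicommutant}
Let $\bL$ be an $E$-local system on $X$, let $x\in X(K)$, and put $V=\bL_{\ox}$. Then the centralizer $R$ of $\End_{E[\Delta]}V$ in $\End_EV$ is a de Rham representation of $G_K$.
\end{pr}

\begin{proof}
The subspace $R$ is stable under $G_K$ because $\Delta$ is normal in $\pi_1(X,\ox)$. After a finite extension of $K$, Proposition \ref{theta} applies to the $\bQ_p$-representation underlying $V$. The center $Z$ commutes with $E$, since $E\subset A$, and with $\Delta$, by Theorem \ref{center}. Hence $\Theta\in\End_{E[\Delta]}(V)\otimes\BdR$. So $\Theta$ commutes with $R$, and $R$ is de Rham by Proposition \ref{theta}(i).
\end{proof}

\begin{thm}\label{main rigid}
If $\bL$ is a $\obQ_p$-local system on $X$ with $\End_{X_C}(\bL)=\obQ_p$, then $\bL\otimes\chi$ is de Rham for some continuous character $\chi:G_K\to\obQ_p^{\times}$.
\end{thm}

\begin{proof}
Descend $\bL$ to an $E$-local system. Choose a finite Galois extension $K'/K$ and a point $x\in X(K')$, and let $V=\bL_{\ox}$, a representation of $G_{K'}$. By assumption $\End_{E[\Delta]}V=E$. So Proposition \ref{bicommutant}, applied over $K'$, says that $\End_EV$ is de Rham.

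To obtain a character of $G_K$ rather than of $G_{K'}$, consider $W=\Ind_{G_{K'}}^{G_K}V$. Its restriction to $G_{K'}$ is the sum of the stalks of $\bL$ at the points $\sigma x\in X(K')$, for $\sigma\in\Gal(K'/K)$. The local system $\cHom_E(V_{X_{K'}},\bL)$ on $X_{K'}$ is de Rham at $x$, hence at every $\sigma x$ by Theorem \ref{input}(ii). Thus $V^{\vee}\otimes_EW$ is a de Rham representation of $G_{K'}$, and so is
$$\End_EW\subset\End_E(V^{\vee}\otimes_EW).$$
Then $\End_EW$ is de Rham over $K$ as well, and Lemma \ref{twist} gives a character $\chi$ of $G_K$ such that $W\otimes_E\chi$ is de Rham. Its $G_{K'}$-subrepresentation $V\otimes_E\chi$ is the stalk of $\bL\otimes_E\chi$ at $x$. By Theorem \ref{input}(ii), $\bL\otimes_E\chi$ is de Rham.
\end{proof}

\begin{cor}\label{main algebraic}
Theorem \ref{main} holds for every smooth algebraic variety $X$ over $K$.
\end{cor}

\begin{proof}
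The assumption on endomorphisms forces $\bL$ to be non-zero on exactly one connected component of $X_{\oK}$, so we may assume that $X$ is geometrically connected. By the theorems of Nagata and Hironaka, $X$ is the complement of a normal crossings divisor in a smooth proper variety. The local system $\bL$ is defined over some $E$, so the analytifications of $X$ and $\bL$ are as in Section \ref{prelim}. A connected finite \'etale cover of $X_{\oK}$ has connected analytification over $C$, so the image of the geometric monodromy does not change. Being de Rham is by definition a property of the analytification, and Theorem \ref{main rigid} applies.
\end{proof}

\section{Local systems with arbitrary geometric monodromy}

Here $X$ is either as in Section \ref{prelim} or a smooth algebraic variety over $K$. We deduce Theorem \ref{reducible intro} from Proposition \ref{bicommutant} by the construction of \cite[Section 8]{petrov}, with the double centralizer in place of the linear span of the monodromy group.

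\begin{cor}\label{reducible}
For every $\obQ_p$-local system $\bL$ on $X$, one can find a de Rham local system $\bM$ on $X$ and an embedding of $\bL$ into $\bM$ that is equivariant for the geometric monodromy.
\end{cor}

\begin{proof}
We may replace $K$ by a finite extension $K'$. Indeed, the pushforward of a de Rham local system $\bM$ along $X_{K'}\to X$ is de Rham, as one checks on stalks, and geometrically it contains $\bM$ as a summand. Treating the components separately, we may thus assume that $X$ is geometrically connected and has a point $x\in X(K)$.

Descend $\bL$ to $E$, and let $V$ and $R$ be as in Proposition \ref{bicommutant}. On the stalk $\End_EV$ of $\cHom_E(\bL,V_X)$, the group $G_K$ acts by conjugation and $\Delta$ acts by right multiplication. The algebra $R$ is stable under $G_K$ and contains the image of $\Delta$. It is therefore the stalk of a local system $\bN\subset\cHom_E(\bL,V_X)$, which is de Rham by Proposition \ref{bicommutant} and Theorem \ref{input}(ii). The evaluation map $\bL\to\bN^{\vee}\otimes_EV_X$ is injective because $\id_V\in R$. As $\Delta$ acts trivially on $V_X$, we can take $\bM=(\bN^{\vee})^{\oplus\dim_EV}$.
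\end{proof}

\end{document}
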